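\documentclass{amsart}
\usepackage[margin=100pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\WW}{\mathbb W}
\newcommand{\bW}{\mathbf W}
\newcommand{\bV}{\mathbf V}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Prol}{\mathrm{Prol}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Hom}{Hom}
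\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\LSym}{LSym}

\title{Arithmetic jet spaces over an arbitrary base ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the Dedekind hypothesis from the adjunction between jet algebras and Witt vectors. For any ring, any ideal containing a prime number and any lift of Frobenius modulo that ideal, we construct Witt vector functors and show that they are adjoint to the terms of the universal prolongation sequence. In general these terms are pro-objects. They are derived rings, and the jet spaces are Artin stacks, exactly when the ideal is a perfect complex. At a maximal ideal of a noetherian ring this condition is regularity. We also compare jet spaces with the Greenberg transform over every noetherian local ring with finite residue field.
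\end{abstract}
\maketitle

\section{Introduction}

Buium \cite{bui95,bui00} defined arithmetic jet spaces by a universal property with respect to $p$-derivations. Borger \cite{bor2} defined them by evaluating a scheme on rings of Witt vectors. The two definitions are linked by an adjunction, which over $\Z$ goes back to Joyal \cite{joy}. Its relative form is the main theorem of Bertapelle, Previato and Saha \cite[\S2]{bps}. Let $\cO$ be a Dedekind domain, $\fp=(\pi)$ a non-zero prime with finite residue field, and $R_*$ a prolongation sequence. Then
\begin{equation}\label{eq.adj}
\Hom_{R_0}(A,W_n(B))\simeq \Hom_{R_n}(J_nA,B)
\end{equation}
for every $R_0$-algebra $A$ and $R_n$-algebra $B$, where $J_*A$ is the universal prolongation sequence of $A$ over $R_*$.

Later work has enlarged the class of objects to which these functors apply. Surendran \cite{sur} treats algebraic stacks. For the pair $(\Z,p)$, animated and derived $\delta$-rings are studied in \cite[Appendix A]{bl} and \cite{hol}, and truncated Witt functors on derived rings, with their left adjoints, appear in \cite[\S7.2]{ahkn}. In all of these works the ideal $\fp$ is invertible.

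The aim of this paper is to dispense with the hypotheses on the base. We fix a prime $p$, a power $q=p^h$ with $h\geq1$, and
\begin{itemize}
\item any commutative ring $\cO$ and any ideal $\fp$ containing $p$, with quotient $k=\cO/\fp$;
\item any endomorphism $\sigma$ of $\cO$ with $\sigma(a)\equiv a^q \bmod \fp$.
\end{itemize}
For instance, $\fp$ may be any closed point of an affine arithmetic scheme of any dimension, with $q=|k|$ and $\sigma=\id$. If $B$ is flat over $\cO$, a \emph{prolongation} from $A$ to $B$ is a pair of ring maps $u,\phi\colon A\to B$, respectively $\cO$-linear and $\sigma$-semilinear, with $\phi(a)\equiv u(a)^q \bmod \fp B$.

There is an immediate obstruction to \eqref{eq.adj}. Take $\cO=\Z_p[[t]]$, $\fp=(p,t)$, $\sigma=\id$ and $A=\cO[x]$. The values $u(x)=0$, $\phi(x)=1$ define prolongations to $\cO[1/p]$ and to $\cO[1/t]$, but not to their intersection $\cO$. Hence no ordinary ring can serve as $J_1A$, however one defines prolongations to non-flat algebras. We therefore work with derived rings, which need not be connective.

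We construct Witt functors $W_n$ for every triple $(\cO,\fp,\sigma)$. When $\sigma=\id$, the ring $W_n(B)$ is filtered by the complexes $\fp^{\otimes i}\otimes B$, $0\le i\le n$, and its ghost vectors are given by the Witt polynomials with $\pi^i$ replaced by elements of $\fp^i$ (Propositions \ref{p.gr} and \ref{p.ghost}). Our main result, Theorem \ref{t.adj}, is the following.
\begin{itemize}
\item[i)] With no further hypothesis, the universal prolongation sequence $J_*A$ exists as a sequence of pro-algebras, and \eqref{eq.adj} holds.
\item[ii)] All the $J_nA$ are derived rings if and only if $\fp$ is a perfect complex.
\item[iii)] The functors $J_n$ preserve connective rings if and only if $\fp$ is finitely generated and projective. This case contains the theorem of \cite{bps}.
\end{itemize}

We then turn to the jet spaces $J^nX(B)=X(W_n(B))$. They are higher Artin stacks, for all Artin stacks $X$ locally almost of finite presentation, if and only if $\fp$ is a perfect complex (Theorem \ref{t.rep}).

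In the final section $\cO$ is noetherian, $k=\FF_q$ and $\sigma=\id$. We compute $W_n$ on perfect $k$-algebras and draw two consequences. First, for each single $n\ge1$ and each $R_*$ with non-empty special fiber,
\[
W_n \text{ has a left adjoint}\iff J^n\bA^1\text{ is an Artin stack}\iff \cO_\fp\text{ is regular};
\]
see Theorem \ref{t.reg}. If $\cO_\fp$ is regular of dimension $d\geq1$, then $J^n\bA^1$ is an $n(d-1)$-stack, and this number is optimal. Second, on perfect algebras the jet space of infinite level is the Greenberg transform, whether or not $\cO_\fp$ is regular (Theorem \ref{t.green}). For discrete valuation rings such comparisons are due to Buium \cite[Theorem 2.10]{bui96}, to Bertapelle, Previato and Saha \cite[\S4]{bps}, and to Bertapelle and Candilera \cite{bc}. Like \cite{bps}, and unlike \cite{bor1,bor2}, we treat one ideal at a time.

Several ideas are borrowed. The description of a $p$-derivation as a derived lift of Frobenius is in \cite[Remark 2.5]{bs22}. Our recursion for $W_n$ is dual to Kelly's construction of free algebras for a pointed endofunctor \cite{kel}; compare \cite[\S7.2]{ahkn} for $(\Z,p)$. The passage from affine schemes to general $X$ follows the plan of \cite{bor2}. Stacks arise here for the same reason as in derived Weil restriction along a closed immersion \cite{hkr}.

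\section{Prolongation sequences and Witt vectors}

\subsection{Conventions}
Categories are $\infty$-categories, $\Hom$ is the mapping space, and tensor products and limits are derived. An unadorned tensor product is over $\cO$. An \emph{algebra} is a derived commutative ring in the sense of \cite[\S4.2]{rak}. We use the following facts about them.

The category $\Alg_R$ of $R$-algebras is presentable. The forgetful functor to the derived category $D(R)$ is conservative, preserves limits and sifted colimits, and has a left adjoint $\LSym_R$. A complex $M$ is a direct summand of $\LSym_RM$, and $\Hom_R(R[x],B)=\Omega^\infty B$. Pushouts are tensor products. The connective algebras are the animated rings, and the discrete ones are the ordinary rings. Finally, $\FF_p$-algebras carry a natural Frobenius endomorphism extending the usual one on animated rings \cite[Construction 2.4.1]{hol}. We write $\Fr$ for its $h$-th iterate.

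A \emph{pro-algebra} is an object of $\mathrm{Pro}(\Alg_\cO)$, formed in a larger universe. This category is opposite to that of left exact functors from $\Alg_\cO$ to spaces. It has finite limits and colimits, and the fully faithful inclusion of $\Alg_\cO$ preserves both \cite[\S\S5.3.5, 5.5.1]{htt}.

\subsection{Prolongations}
For an $\cO$-algebra or complex $B$ put $\overline B=B\otimes k$. For an algebra, naturality makes $\Fr$ a map of $\cO$-algebras $\overline B\to\sigma_*\overline B$. Define
\[
E(B)=B\times_{\sigma_*\overline B}\sigma_*B ,
\]
where the first map is reduction followed by $\Fr$ and the second is reduction. Call the projections $w_0$ and $w_1$. There is a natural fiber sequence of $E(B)$-modules
\begin{equation}\label{eq.fib}
\fp\otimes B\longrightarrow E(B)\overset{w_0}{\longrightarrow}B,
\end{equation}
where $E(B)$ acts on $\fp\otimes B$ through $w_1$, and $w_1$ restricts to the multiplication $\fp\otimes B\to B$. Thus $E$ preserves finite limits, sifted colimits and connective algebras. For flat $B$,
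\begin{equation}\label{eq.flat}
E(B)=\{(b_0,b_1)\in B^2: b_1\equiv b_0^q \bmod \fp B\}.
\end{equation}
On connective algebras, $E$ is the only extension of \eqref{eq.flat} which preserves sifted colimits.

A \emph{prolongation} from $A$ to $B$ is a map of $\cO$-algebras $d\colon A\to E(B)$. We put $u=w_0d$ and $\phi=w_1d$. Thus a lift of $u$ along $w_0$ plays the role of a $\pi$-derivation relative to $u$.

We define prolongation sequences in any category $\cC$ with an endofunctor $E$ and a map $w_0\colon E\to\id$. Let $\cC^\N$ be the category of sequences $C_0\to C_1\to\cdots$, let $s$ be the shift, $(sC)_n=C_{n+1}$, and let $u\colon C\to sC$ be the transition map. A \emph{prolongation sequence} is an object $C$ of $\cC^\N$ with a lift $d\colon C\to EsC$ of $u$ along $w_0$. Since $\N$ is a free category, this amounts to lifts $d_n\colon C_n\to EC_{n+1}$ of the $u_n$, together with identifications
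\[
E(u_{n+1})\,d_n\simeq d_{n+1}\,u_n\qquad\text{as lifts of }u_{n+1}u_n .
\]
This is Buium's condition $u\delta=\delta u$.

Prolongation sequences form a category $\Prol(\cC)$. A morphism $C\to D$ is a map $f$ in $\cC^\N$ with an identification $E(sf)d\simeq df$ as lifts of $uf$. For any category $K$ we have $\Fun(K,\Prol(\cC))=\Prol(\Fun(K,\cC))$. A termwise colimit of prolongation sequences inherits a lift $d$, and by the description of morphisms it is a colimit in $\Prol(\cC)$.

By \eqref{eq.flat}, a flat $\cO$-algebra with a $\sigma$-semilinear lift of Frobenius defines a constant prolongation sequence. In particular $(\cO,\sigma)$ defines the initial one, $\cO_*$.

\begin{proposition}\label{p.formal}
Assume that $\cC$ has finite limits and colimits. Let $\ev_n\colon\Prol(\cC)\to\cC$ be the $n$-th term.
\begin{itemize}
\item[i)] Suppose $E$ preserves the final object $*$. Then $\ev_n$ has a right adjoint of the form
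\[
\bW^n(B)=(W_n(B),W_{n-1}(B),\dots,W_0(B),*,*,\dots),
\]
and $s\bW^{n+1}=\bW^n$. Write $T\colon W_{n}\to W_{n-1}$ and $\Delta\colon W_{n}\to EW_{n-1}$ for its structure maps. Then $W_{-1}=*$, $W_0=\id$, and
\begin{equation}\label{eq.rec}
W_{n+1}=EW_n\times_{Q_n}W_n,\qquad Q_n=EW_{n-1}\times_{W_{n-1}}W_n .
\end{equation}
Here the maps to $Q_n$ are $(ET,w_0)$ and $(\Delta,\id)$, and the projections from $W_{n+1}$ are $\Delta$ and $T$.
\item[ii)] Suppose $E$ has a left adjoint $L$. Then $\ev_0$ has a left adjoint $J_*^{\mathrm{abs}}$, and $J_n^{\mathrm{abs}}A$ is obtained from $A$ by finitely many applications of $L$ and of pushouts.
\end{itemize}
\end{proposition}

\begin{proof}
i) For $D\in\Prol(\cC)$ put
\[
Q(D)=ED_1\times_{D_1}D_0,\qquad M(D)=ED_0\times_{Q(D)}D_0,
\]
using the maps $(Eu_0,w_0)$ and $(d_0,\id)$. Both are maps over $D_0$. Hence a map $A\to M(D)$ consists of a map $u\colon A\to D_0$, a lift $d$ of $u$, and an identification $E(u_0)d\simeq d_0u$ as lifts of $u_0u$. These are exactly the data needed to place $A$ in front of $D$.

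The same holds in $\Fun(K,\cC)$ for every $K$. Therefore $C\mapsto(C_0,\,sC,\,C_0\to M(sC))$ is an equivalence from $\Prol(\cC)$ to the comma category of triples $(A,D,A\to M(D))$. It follows that $s$ has the right adjoint $\rho(D)=(M(D),D_0,D_1,\dots)$. The constant sequence $*$ is final and $M(*)=*$, so $\ev_0$ has the right adjoint $B\mapsto(B,*,*,\dots)$. Thus $\ev_n=\ev_0s^n$ has the right adjoint $B\mapsto\rho^n(B,*,*,\dots)$.

ii) The definition of a prolongation sequence is self-dual. Indeed, $w_0$ corresponds to a map $\id\to L$, and a lift of $u\colon A\to B$ to $EB$ is the same as an extension of $u$ to $LA$. Let $\Prol_{\le n}$ be the category of finite prolongation sequences $(C_0,\dots,C_n)$. The dual of the argument above identifies $\Prol_{\le n+1}$ with the category of triples $(C,B,N(C)\to B)$, where $C\in\Prol_{\le n}$ and
\[
N(C)=LC_n\sqcup_{(LC_{n-1}\sqcup_{C_{n-1}}C_n)}C_n\quad(n\geq1),\qquad N(C)=LC_0\quad(n=0).
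\]
So the restriction $\Prol_{\le n+1}\to\Prol_{\le n}$ has a left adjoint, which appends $N(C)$ to $C$. Starting from $A$ and iterating, we obtain an object $J^{\mathrm{abs}}_*A$ of $\Prol(\cC)=\varprojlim\Prol_{\le n}$ with
\[
\Hom(J_*^{\mathrm{abs}}A,C)=\varprojlim\Hom(J_{\le n}^{\mathrm{abs}}A,C_{\le n})=\Hom(A,C_0).\qedhere
\]
\end{proof}

\subsection{$\fp$-typical Witt vectors}
For $\cC=\Alg_\cO$, we call $W_n(B)$ the ring of \emph{$\fp$-typical Witt vectors}. As in \cite{bor1,bps}, the indexing is such that $W_0(B)=B$, and $W_1=E$.

The \emph{Frobenius} $F=w_1\Delta\colon W_{n+1}\to W_n$ is a $\sigma$-semilinear ring map which commutes with $T$. The \emph{ghost maps} are
\[
w_i=F^iT^{n-i}\colon W_n(B)\to B,\qquad 0\le i\le n .
\]
For a prolongation sequence $C$, the unit $C\to\bW^n(C_n)$ gives a map
\[
\exp\colon C_0\to W_n(C_n),\qquad w_i\circ\exp\simeq\phi^iu^{n-i}.
\]
In particular, if $R_*$ is a prolongation sequence and $B$ is an $R_n$-algebra, then $W_n(B)$ is an $R_0$-algebra.

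Apply this to the constant sequence $\cO[x]$ with $\phi(x)=x^q$. The element $\exp(x)$ defines a natural \emph{Teichm\"uller section} $[\ ]\colon\Omega^\infty B\to\Omega^\infty W_n(B)$ of $w_0$, with $w_i[b]=b^{q^i}$.

Put $P_0=\cO$ and $P_n=\fp\otimes\sigma^*\fp\otimes\dots\otimes(\sigma^{n-1})^*\fp$. Multiplication gives a map $P_n\to\cO$.

\begin{proposition}\label{p.gr}
The fiber $G_n(B)$ of $T\colon W_n(B)\to W_{n-1}(B)$ is naturally isomorphic to $P_n\otimes B$, with $W_n(B)$ acting through $w_n$. The restriction of $w_n$ to $G_n(B)$ is the multiplication map $P_n\otimes B\to B$.
\end{proposition}

\begin{proof}
This is clear for $n=0$. By \eqref{eq.rec}, $G_{n+1}$ is the fiber of $EW_n\to Q_n$. This is the fiber of the map induced by $T$ from the fiber of $w_0\colon EW_n\to W_n$ to that of $w_0\colon EW_{n-1}\to W_{n-1}$. By \eqref{eq.fib} we get $G_{n+1}=\fp\otimes G_n$. Moreover $W_{n+1}$ acts on it through $F$, and $F$ restricts to the multiplication $\fp\otimes G_n\to G_n$. By induction $\cO$ acts on $G_n(B)=P_n\otimes B$ through $\sigma^n$, so $\fp\otimes G_n(B)=P_{n+1}\otimes B$. Finally $w_{n+1}=w_nF$.
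\end{proof}

Consequently $W_n$ preserves finite limits, sifted colimits, connective algebras, and maps with $r$-connective fiber. For connective $B$, the maps $T$ and $EW_n(B)\to Q_n(B)$ are surjective on $\pi_0$.

We next check that $W_n$ is governed by Witt polynomials. The proof is a version of Dwork's lemma.

\begin{proposition}\label{p.ghost}
Assume $\sigma=\id$, and let $B$ be an ordinary $\cO$-algebra. The image of $(w_0,\dots,w_n)\colon\pi_0W_n(B)\to B^{n+1}$ is the additive group generated by the vectors
\[
(0,\dots,0,\ ab,\ ab^q,\ \dots,\ ab^{q^{n-i}}),\qquad 0\le i\le n,\quad a\in\fp^i,\quad b\in B .
\]
If $\cO$ is a Dedekind domain, $\fp=(\pi)\neq0$ and $k=\FF_q$, then $W_n(B)$ is the usual ring of $\pi$-typical Witt vectors.
\end{proposition}

\begin{proof}
Call the image $I_n$ and the group in the statement $\Gamma_n$. Both constructions preserve surjections, so we may assume that $B$ is a polynomial algebra. Choose an $\cO$-linear lift of Frobenius $\phi$ on $B$ and put
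\[
D_n=\{(y_0,\dots,y_n)\in B^{n+1}: y_i\equiv\phi(y_{i-1})\bmod\fp^iB\ \text{ for }1\le i\le n\}.
\]
Since $p\in\fp$, for $r\geq1$ we have
\begin{equation}\label{eq.pow}
y\equiv z \bmod \fp^rB\quad\Longrightarrow\quad y^q\equiv z^q\bmod\fp^{r+1}B .
\end{equation}
Starting from $b^q\equiv\phi(b)$, this gives $\Gamma_n\subset D_n$.

To prove $I_n\subset D_n$, we show by induction that the $\cO$-linear map $\theta_n=w_n-\phi w_{n-1}$ on $\pi_0W_n(B)$ has values in $\fp^nB$. For $n=1$ this is \eqref{eq.flat}. Let $n\geq2$ and $x\in\pi_0W_n(B)$. Since $\Delta$ is a prolongation, $Fx=(Tx)^q+\sum a_jz_j$ with $a_j\in\fp$ and $z_j\in\pi_0W_{n-1}(B)$. Hence
\[
\theta_n(x)=\theta_{n-1}(Fx)=w_{n-1}(Tx)^q-\bigl(\phi w_{n-2}(Tx)\bigr)^q+\sum a_j\theta_{n-1}(z_j),
\]
which lies in $\fp^nB$ by induction and \eqref{eq.pow}.

Now $I_n\to I_{n-1}$ and $\Gamma_n\to\Gamma_{n-1}$ are surjective. Both $I_n$ and $\Gamma_n$ contain $(0,\dots,0,\fp^nB)$, the former by Proposition \ref{p.gr}, and this is the kernel of $D_n\to D_{n-1}$. By induction $I_n=D_n=\Gamma_n$.

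In the Dedekind case each $P_i$ is free of rank one. By Proposition \ref{p.gr}, $W_n$ preserves ordinary algebras, and the ghost map is injective for flat $B$. Its image $\Gamma_n$ is also the image of the usual ghost map. So the two functors agree naturally on polynomial algebras, and hence everywhere, since both preserve simplicial resolutions.
\end{proof}

\subsection{Jet algebras}
We can now prove the main theorem. A prolongation sequence \emph{over} $R_*$ is one equipped with a morphism from $R_*$.

\begin{theorem}\label{t.adj}
Let $(\cO,\fp,\sigma)$ be arbitrary.
\begin{itemize}
\item[i)] Let $R_*$ be a prolongation sequence of algebras and $A$ an $R_0$-algebra. There is a prolongation sequence of pro-algebras $J_*A$ over $R_*$ such that
\[
\Hom_{R_*}(J_*A,C_*)\simeq\Hom_{R_0}(A,C_0)
\]
for every prolongation sequence of pro-algebras $C_*$ over $R_*$. For every $n$ and every $R_n$-algebra $B$ there is a natural equivalence
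\[
\Hom_{R_0}(A,W_n(B))\simeq\Hom_{R_n}(J_nA,B).
\]
\item[ii)] The pro-algebra $J_nA$ is an algebra for all $R_*$, $A$ and $n$ if and only if $\fp$ is a perfect complex over $\cO$. In that case $J_n\colon\Alg_{R_0}\to\Alg_{R_n}$ is left adjoint to $W_n$.
\item[iii)] It is a connective algebra for all $n$ and all connective $R_*$ and $A$ if and only if $\fp$ is finitely generated and projective. In that case, for ordinary $R_*$, the functor $\pi_0J_n$ is left adjoint to $W_n$ on ordinary algebras.
\end{itemize}
\end{theorem}

\begin{proof}
i) Extend $E$ to pro-algebras termwise. Since $E$ is left exact, the extension has a left adjoint $L$, which sends a left exact functor $Y$ on $\Alg_\cO$ to $Y\circ E$. So both parts of Proposition \ref{p.formal} apply to $\mathrm{Pro}(\Alg_\cO)$. By \eqref{eq.rec}, the resulting functors $W_n$ agree on algebras with those already defined. The termwise pushout
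\[
J_*A=R_*\sqcup_{J_*^{\mathrm{abs}}R_0}J_*^{\mathrm{abs}}A
\]
has the required universal property. The structure map $R_n\to B$ corresponds to a map $R_*\to\bW^n(B)$, whose term of degree $0$ is the $R_0$-algebra structure of $W_n(B)$. Therefore
\[
\Hom_{R_n}(J_nA,B)\simeq\Hom_{R_*}(J_*A,\bW^n(B))\simeq\Hom_{R_0}(A,W_n(B)).
\]

ii) Suppose $\fp$ is a perfect complex. By \eqref{eq.fib}, $E$ preserves all limits and filtered colimits, so it has a left adjoint on $\Alg_\cO$ \cite[Corollary 5.5.2.9]{htt}. Thus $L$ preserves algebras, and so does $J_n$ by Proposition \ref{p.formal}~ii).

Conversely, take $R_*=\cO_*$ and $A=\cO[x]$. By \eqref{eq.fib} and the Teichm\"uller section, $J_1A=LA$ corepresents
\begin{equation}\label{eq.line}
B\longmapsto\Omega^\infty E(B)\simeq\Omega^\infty B\times\Omega^\infty(\fp\otimes B).
\end{equation}
If $J_1A$ is an algebra, then $\Omega^\infty(\fp\otimes-)$ preserves products of algebras. As each complex $M$ is a summand of $\LSym M$, it preserves products of complexes. By shifting, so does $\fp\otimes-$. This property characterizes perfect complexes.

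iii) We may assume that $\fp$ is a perfect complex. Then \eqref{eq.line} gives $L(\cO[x])\simeq\LSym(\cO\oplus\fp^\vee)$, where $\fp^\vee$ is the derived dual. This algebra is connective if and only if $\fp^\vee$ is, that is, if and only if $\fp$ is projective. In that case $L$ preserves connective algebras, since they are generated by $\cO[x]$ under colimits. Hence so does $J_n$. Also $W_n$ then preserves ordinary algebras, by Proposition \ref{p.gr}, which gives the last assertion.
\end{proof}

\begin{remark}
In the setting of \cite{bps}, $W_n$ is the usual Witt functor by Proposition \ref{p.ghost}. A lift of $u$ to $W_1$ is then a $\pi$-derivation compatible with that of $\cO$, so our prolongation sequences of ordinary algebras are those of \cite{bps}. For ordinary $B$ the sequence $\bW^n(B)$ is ordinary. The last display in the proof of i) therefore applies to Buium's canonical prolongation sequence, and shows that its $n$-th term is $\pi_0J_nA$. This recovers the theorem of \cite{bps}.
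\end{remark}

\section{Jet spaces}

In this section all algebras, including the terms of $R_*$, are connective. A \emph{stack} is an \'etale sheaf of spaces on connective algebras. An \emph{Artin stack} is a stack which is $m$-geometric for some $m$ in the sense of \cite{tv}, the $(-1)$-geometric stacks being the affine ones. For a stack $X$ over $R_0$ and an $R_n$-algebra $B$ put
\[
J^nX(B)=X(W_n(B)).
\]
For $X=\Spec A$, Theorem \ref{t.adj} says that $J^nX(B)=\Hom_{R_n}(J_nA,B)$. So Borger's and Buium's definitions agree over any base.

\subsection{\'Etale maps}
Recall that \'etale algebras over $A$ are equivalent to \'etale algebras over $\pi_0A$. Call a fiber product $A=A_0\times_{A_{01}}A_1$ of connective algebras a \emph{Milnor product} if one of the two maps to $A_{01}$ is surjective on $\pi_0$. Then $A$ is connective.

\begin{lemma}\label{l.patch}
For a Milnor product, the map $\Spec A_0\sqcup\Spec A_1\to\Spec A$ is surjective. If $A_0'$ and $A_1'$ are \'etale algebras over $A_0$ and $A_1$ with common base change $A'_{01}$, then $A_0'\times_{A'_{01}}A_1'$ is \'etale over $A$, with base changes $A_0'$ and $A_1'$.
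\end{lemma}

\begin{proof}
For ordinary rings this is Ferrand's patching \cite{fer}, \cite[Tag 08KQ]{sp}. In general $\pi_0A$ surjects onto $\pi_0A_0\times_{\pi_0A_{01}}\pi_0A_1$. The kernel is a quotient of the module $\pi_1A_{01}$, so it has square zero. This gives the first assertion, and also an \'etale $A$-algebra $A'$ inducing the given data. Tensoring the fiber product with $A'$ shows that $A'=A_0'\times_{A'_{01}}A_1'$.
\end{proof}

The next result extends van der Kallen's theorem, in the form given in \cite[Theorem B]{bor1}.

\begin{proposition}\label{p.etale}
The ghost maps $\Spec B\to\Spec W_n(B)$ are jointly surjective. If $B\to B'$ is \'etale, then so is $W_n(B)\to W_n(B')$, and its base change along each ghost map is $B\to B'$.
\end{proposition}

\begin{proof}
The products defining $E$, $Q_n$ and $W_{n+1}$ are Milnor products. So $T$ and $F\colon W_{n+1}\to W_n$ are jointly surjective on spectra, and the first assertion follows by induction.

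Call a functor from $\cO$-algebras to algebras \emph{good} if it preserves \'etale maps. Call a map $G\to H$ of good functors \emph{good} if $G(B')\otimes_{G(B)}H(B)\simeq H(B')$ for all \'etale $B\to B'$. We use two facts.

(a) A Milnor product of good functors along good maps is good, and so are its projections. This is Lemma \ref{l.patch}.

(b) A map from a good functor to such a product is good if its two components are. Indeed, a map of \'etale algebras is an isomorphism if it becomes one after a base change which is surjective on spectra.

The Frobenius square of an \'etale map is a pushout. Hence $E$, $w_0$ and $w_1$ are good by (a). Suppose that $W_{n-1}$, $W_n$ and $\Delta\colon W_n\to EW_{n-1}$ are good, as is clear for $n=0$. Then $T=w_0\Delta$ is good, $ET$ is good by (b), and $Q_n$ is good by (a). The two maps to $Q_n$ in \eqref{eq.rec} are good by (b). So $W_{n+1}$ and $\Delta\colon W_{n+1}\to EW_n$ are good by (a). Thus all $W_n$, $T$ and $F$ are good.
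\end{proof}

It follows that $W_n$ preserves \'etale covers. It also commutes with base change of \'etale maps, as one checks along the ghost maps. So for a stack $Z$ over $W_n(B)$, the formula
\[
\cR_BZ(C)=Z(W_n(C))
\]
defines a stack over $B$. In particular $J^nX=\cR_{R_n}(X\otimes_{R_0}W_n(R_n))$ is a stack. The functor $\cR_B$ preserves limits.

\begin{lemma}\label{l.epi}
The functor $\cR_B$ preserves effective epimorphisms.
\end{lemma}

\begin{proof}
First let $\pi_0C$ be strictly henselian local. We claim that $A=\pi_0W_n(C)$ is a finite product of strictly henselian local rings. The ghost map $A\to D=(\pi_0C)^{n+1}$ is surjective on spectra, and it is integral because $w_i[c]=c^{q^i}$. Let $A'$ be an ordinary finite $A$-algebra. Then $\pi_0(A'\otimes_AD)$ is a finite product of local rings. Hence $\Spec A'$ is a finite union of closed subsets, each with a single closed point. Two of these meet only if their closed points coincide, so $A'$ is a finite product of local rings. Thus $A$ is a finite product of henselian local rings. The residue field of $\pi_0C$ is purely inseparable over each of their residue fields, which are therefore separably closed. This proves the claim.

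Now let $C$ be arbitrary and let $W_n(C)\to S$ be a faithfully flat \'etale map. By the claim, $S$ maps over $W_n(C)$ to $W_n(C^{\mathrm{sh}})$ for each strict henselization $C^{\mathrm{sh}}$ of $C$. As $W_n$ preserves filtered colimits, $S$ maps to $W_n(C')$ for some \'etale cover $C\to C'$. The lemma follows.
\end{proof}

\subsection{Representability}
We use the following facts from \cite[\S\S1.3.3, 1.3.4, 1.4.3, 2.2.5]{tv}.
\begin{itemize}
\item The $m$-geometric stacks are stable under fiber products and, for $m\geq0$, under disjoint unions.
\item If $U\to Y$ is a smooth $m$-representable effective epimorphism and $U$ is $m$-geometric, then $Y$ is $(m+1)$-geometric.
\item An Artin stack $Y$ has a cotangent complex, which is connective up to a shift. If $Y$ preserves filtered colimits, and $Y(C\oplus M)\to Y(C)$ has connected fibers for all $C$ and all $1$-connective $C$-modules $M$, then $Y$ is smooth.
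\end{itemize}
We also use that for a smooth scheme $Z$ and a connective algebra $D$ over the same base,
\begin{equation}\label{eq.smooth}
\pi_0\bigl(Z(D)\bigr)=Z(\pi_0D).
\end{equation}
This follows by lifting along the Postnikov tower of $D$, the cotangent complex of $Z$ being a vector bundle.

\begin{theorem}\label{t.rep}
Suppose that $\fp$ is a perfect complex. If $X$ is an Artin stack locally almost of finite presentation over $R_0$, then $J^nX$ is an Artin stack over $R_n$, and it is smooth if $X$ is. Conversely, if $J^1\bA^1$ is an Artin stack for $R_*=\cO_*$, then $\fp$ is a perfect complex.
\end{theorem}

For ordinary noetherian $R_0$, the hypothesis on $X$ holds for all schemes and algebraic stacks locally of finite type.

\begin{proof}
\emph{Step 1: the affine line.} For a connective complex $P$ put $\bV(P)(C)=\Omega^\infty(P\otimes C)$. Suppose $P$ is a complex of finite projective modules in degrees $0,\dots,r$, with term $P^0$ in degree $0$. Then $\bV(P^0)\to\bV(P)$ is a torsor under $\bV(P')$ for a shorter complex $P'$. By induction $\bV(P)$ is a smooth Artin stack.

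Put $\WW_n(C)=\Omega^\infty W_n(C)$. By Proposition \ref{p.gr}, $\WW_n\to\WW_{n-1}$ is a torsor under $\bV(P_n)$, and $P_n$ is a connective perfect complex. So $\WW_n$ is $N$-geometric for some $N\geq0$.

We now show, for all $B$ and all $m\geq-1$, that if $Z$ is $m$-geometric and locally almost of finite presentation over $S=W_n(B)$, then $\cR_BZ$ is $(N+m+1)$-geometric, and smooth if $Z$ is.

\emph{Step 2: the affine case.} Let $Z=\Spec A$. Then $A=\varinjlim A_j$, where $A_0$ is a finitely generated polynomial algebra over $S$ and
\[
A_{j+1}=A_j\otimes_{\LSym_S(S^{r_j}[j])}S,\qquad r_j<\infty .
\]
The stack $\cR_B\Spec A_0$ is a finite power of $\WW_n$ over $B$. The map $\cR_B\Spec A_{j+1}\to\cR_B\Spec A_j$ is a base change of the zero section of $(\Omega^j\WW_n)^{r_j}$. So each $\cR_B\Spec A_j$ is $N$-geometric. For $j>N$ the stack $\Omega^j\WW_n$ is affine, so the transition map is affine. Hence the limit $\cR_BZ$ is $N$-geometric.

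Suppose $Z$ is smooth. Then $\cR_BZ$ preserves filtered colimits. If $M$ is $1$-connective, the map $W_n(C\oplus M)\to W_n(C)$ has a section and is bijective on $\pi_0$. By \eqref{eq.smooth} the same is true after applying $Z$, so the fibers are connected. Thus $\cR_BZ$ is smooth.

\emph{Step 3: induction on $m\geq0$.} Choose an atlas $\coprod_{i\in I}U_i\to Z$, with $U_i$ affine and $U_i\to Z$ smooth and $(m-1)$-representable. For finite $I'\subset I$ put $U_{I'}=\coprod_{i\in I'}U_i$. The fiber of $\cR_BU_{I'}\to\cR_BZ$ over a $C$-point is
\[
\cR_C\bigl(U_{I'}\times_Z\Spec W_n(C)\bigr),
\]
which is smooth and $(N+m)$-geometric by induction. By Lemma \ref{l.epi} and the quasi-compactness of $\Spec W_n(C)$, the map $\coprod_{I'}\cR_BU_{I'}\to\cR_BZ$ is an effective epimorphism. By Step 2 its source is $N$-geometric, and smooth if $Z$ is. This completes the induction.

\emph{Step 4: the converse.} The fiber of $J^1\bA^1\to\bA^1$ over $0$ is $\bV(\fp)$. If it is an Artin stack, its cotangent complex $\mathbb L$ at the origin satisfies $\Hom(\mathbb L,M)\simeq\Omega^\infty(\fp\otimes M)$, naturally in connective $M$. So a shift of $\mathbb L$ is a compact object among connective complexes, and $\mathbb L$ is a perfect complex. Taking $M=\cO[r]$ with $r$ large shows that $\mathbb L^\vee$ has the same homotopy modules as $\fp$. Hence $\fp\simeq\mathbb L^\vee$.
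\end{proof}

\begin{example}
Let $\cO=\Z_p[[t]]$, $\fp=(p,t)$, $q=p$ and $\sigma=\id$. By \eqref{eq.line} and the Koszul resolution,
\[
J^1\bA^1=\bA^1\times[\bA^2/\mathbb G_a].
\]
A point $(x,y,z)$ stands for the prolongation $\phi(x)=x^p+py+tz$, and $c\in\mathbb G_a$ acts by $(y,z)\mapsto(y+tc,z-pc)$. This stack replaces the ring shown not to exist in the introduction.
\end{example}

\subsection{The fiber at $\fp$}
Modulo powers of $\fp$, jet spaces can be glued from those of affine open sets, as in Buium's construction. No hypothesis on $\fp$ is needed.

\begin{corollary}\label{c.glue}
Let $U$ be an open subscheme of an $R_0$-scheme $X$. Then $J^nU\to J^nX$ is an open immersion. If $\fp$ is nilpotent in $\pi_0B$, a point of $J^nX(B)$ lies in $J^nU$ if and only if its image in $X(B)$ lies in $U$. Hence an open cover of $X$ induces an open cover of $J^nX\otimes\cO/\fp^m$ for each $m$.
\end{corollary}

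\begin{proof}
By Proposition \ref{p.etale}, a map $\Spec W_n(B)\to X$ factors through $U$ if and only if its $n+1$ ghost components $\Spec B\to X$ do. This is an open condition on $\Spec B$. Since $w_i\equiv w_{i-1}^q\bmod\fp$, the ghost components agree on underlying spaces when $\fp$ is nilpotent.
\end{proof}

\section{Perfect algebras and the Greenberg transform}

In this section $\cO$ is noetherian, $k=\FF_q$ and $\sigma=\id$. We write $\mathsf W$ for the classical $p$-typical Witt vectors of infinite length, and $\widehat\cO$ for the $\fp$-adic completion of $\cO$.

For an ordinary perfect $k$-algebra $B$, let $\widetilde B$ be the $\fp$-adic completion of $\mathsf W(B)\otimes_{\mathsf W(k)}\widehat\cO$. It is flat over $\cO$, being the completion of a flat module over a noetherian ring. We have $\widetilde B/\fp\widetilde B=B$, and $\mathsf W(\Fr)\otimes\id$ is an $\cO$-linear lift of Frobenius. So $\widetilde B$ is a constant prolongation sequence, and the projection to $B$ induces maps $\widetilde B\to W_n(B)$ compatible with $T$.

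\subsection{Witt vectors of perfect algebras}
We first show that $T$ kills the higher homotopy groups of $W_n(k)\otimes k$. This requires a coherence statement, which we reduce to a statement about sets.

\begin{lemma}\label{l.phi}
For a connective prolongation sequence $C$, the maps $u_n$ and the maps $\phi_n$ underlie morphisms of prolongation sequences $u,\phi\colon C\to sC$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the category of connective $\cO$-algebras. It suffices to treat the tautological prolongation sequence $(\ev_n)_n$ in $\Fun(\Prol(\mathcal A),\mathcal A)$. Let $H$ be $\id$ or $E$, and let $m\geq n$. Since $\bW^m$ is right adjoint to $\ev_m$,
\[
\Nat(\ev_n,H\ev_m)\simeq\Nat(\ev_n\bW^m,H)=\Nat(W_{m-n},H).
\]
As $W_{m-n}$ preserves sifted colimits, the last space can be computed on finitely generated polynomial algebras. There $H$ takes discrete values and $(w_0,w_1)$ is injective, by \eqref{eq.flat}. So these spaces are sets, and a map $\ev_n\to E\ev_m$ is determined by its composites with $w_0$ and $w_1$.

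A morphism from the tautological sequence to its shift is therefore just a family of maps $f_n\colon\ev_n\to\ev_{n+1}$ satisfying the equations $f_{n+1}u_n=u_{n+1}f_n$ and $f_{n+1}\phi_n=\phi_{n+1}f_n$. Both $f=u$ and $f=\phi$ satisfy them, because $u\phi=\phi u$.
\end{proof}

\begin{lemma}\label{l.zero}
The map $\overline T\colon\overline{W_{n+1}(k)}\to\overline{W_n(k)}$ is zero on $\pi_j$ for all $j\geq1$.
\end{lemma}

\begin{proof}
By adjunction, the morphisms $u,\phi\colon\bW^{n+1}(k)\to\bW^n(k)$ of Lemma \ref{l.phi} are determined by their terms of degree $n$. These are $w_0,w_1\colon E(k)\to k$. They agree, because their target is discrete and $w_1=w_0^q=w_0$ on $\pi_0$. So $u\simeq\phi$, and in degree $0$ we get $T\simeq F\colon W_{n+1}(k)\to W_n(k)$.

Since $\Delta$ is a prolongation, $\overline F\simeq\Fr\circ\overline T$. Finally, $\Fr$ is zero on $\pi_j$ of any animated $\FF_p$-algebra for $j\geq1$; see \cite[\S11]{bs17}. Indeed, the $q$-th power of a pointed map from $S^j$ factors through the diagonal $S^j\to(S^j)^{\wedge q}$, which is null-homotopic.
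\end{proof}

The tower in part i) below is the one which defines Carlsson's derived completion of $\cO$ along $k$ \cite{car}. Its convergence is known, and we include the short proof.

\begin{theorem}\label{t.perf}
Let $B$ be a perfect $k$-algebra.
\begin{itemize}
\item[i)] As a tower of complexes under $\cO$, the tower $W_n(k)$ is isomorphic to the tower of cofibers of the multiplication maps $\fp^{\otimes(n+1)}\to\cO$.
\item[ii)] The natural map of algebras $\widetilde B\otimes W_n(k)\to W_n(B)$ is an isomorphism.
\item[iii)] We have $\pi_0W_n(B)=\widetilde B/\fp^{n+1}\widetilde B$ and $\varprojlim W_n(B)=\widetilde B$.
\end{itemize}
\end{theorem}

\begin{proof}
i) Let $K_n$ be the fiber of $\cO\to W_n(k)$, so that $K_0=\fp$. Assume $K_n\simeq\fp^{\otimes(n+1)}$. We show that $K_{n+1}\simeq\fp\otimes K_n$ over $K_n$. There are fiber sequences
\[
K_{n+1}\to K_n\overset a\longrightarrow G,\qquad \fp\otimes K_n\to K_n\overset b\longrightarrow\overline K_n,
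\]
where $G=G_{n+1}(k)=\fp^{\otimes(n+1)}\otimes k$. Both $G$ and $\overline K_n$ are complexes of $k$-vector spaces, and their homotopy groups have the same finite dimension in each degree. We need an isomorphism $\gamma\colon\overline K_n\to G$ in $D(\cO)$ with $\gamma b\simeq a$.

Since $G$ is a complex over $k$, we have $a\simeq\alpha b$ for some $\alpha\colon\overline K_n\to G$. On the other hand, for all $m$ and all $j\geq0$ we have $\pi_j\overline K_m=\pi_{j+1}\overline{W_m(k)}$, because the unit $k\to\pi_0\overline{W_m(k)}$ is injective. Also $\overline K_n$ is connective. By Lemma \ref{l.zero}, the map $\overline K_{n+1}\to\overline K_n$ is zero on all homotopy groups. It is therefore null, as $k$ is a field. So $b$ vanishes on $K_{n+1}$, and $b\simeq\beta a$ for some $\beta\colon G\to\overline K_n$ in $D(\cO)$.

For each $j$, choose a complement $C_j$ to the image of $\pi_j\alpha$ in $\pi_jG$. Then $C_j$ and $\ker\pi_j\alpha$ have the same dimension. Choose a linear map $\pi_j\overline K_n\to C_j$ which is injective on $\ker\pi_j\alpha$. These maps are induced by a map of complexes $\lambda\colon\overline K_n\to G$ over $k$. Put
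\[
\gamma=\alpha+\lambda(\id-\beta\alpha).
\]
Then $\gamma b\simeq a+\lambda(b-\beta a)\simeq a$. Suppose $x\in\pi_j\overline K_n$ and $\gamma x=0$. The two summands of $\gamma x$ lie in complementary subspaces, so $\alpha x=0$, and then $\lambda x=0$. Hence $x=0$. By dimension, $\gamma$ is an isomorphism.

ii) It suffices to check the maps $\widetilde B\otimes G_i(k)\to G_i(B)$. The algebra $\widetilde B$ acts on $G_i(B)=P_i\otimes B$ through $w_i$, that is, through the projection to $B$ followed by $\Fr^i$. So the map in question is $\id\otimes\Fr^i$ on $P_i\otimes B$, which is invertible.

iii) The formula for $\pi_0$ follows from i) and ii). By ii) and flatness, it remains to show that the tower $\pi_{j+1}W_n(k)$ is pro-zero for each $j\geq0$. Represent $K_n$ by a complex of finite free modules in non-negative degrees. By i), the map $K_{n+m}\to K_n$ factors through $\fp^m\otimes K_n$. By the Artin--Rees lemma for the submodule of cycles, its image on $\pi_j$ lies in $\fp^{m-c}\pi_jK_n$, with $c$ independent of $m$. Now $\pi_{j+1}W_n(k)$ is a submodule of $\pi_jK_n$, and it is killed by $\fp^{n+1}$ by Proposition \ref{p.gr}. By Artin--Rees again, it meets $\fp^{m-c}\pi_jK_n$ trivially for large $m$.
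\end{proof}

\subsection{Regularity}
We can now show that a singular base obstructs the adjunction on algebras at every level and over every prolongation sequence.

\begin{theorem}\label{t.reg}
Fix $n\geq1$ and a connective prolongation sequence $R_*$ with $R_n\otimes k\neq0$. The following are equivalent.
\begin{itemize}
\item[a)] The local ring $\cO_\fp$ is regular.
\item[b)] The functor $W_n\colon\Alg_{R_n}\to\Alg_{R_0}$ has a left adjoint.
\item[c)] The stack $J^nX$ is an Artin stack for every Artin stack $X$ locally almost of finite presentation over $R_0$.
\item[d)] The stack $J^n\bA^1$ is an Artin stack.
\end{itemize}
Suppose they hold and $d=\dim\cO_\fp\geq1$. Then $n(d-1)$ is the least integer $r$ such that $J^n\bA^1$ takes $r$-truncated values on ordinary algebras. In particular, $J^n\bA^1$ is a (derived) scheme if and only if $\cO_\fp$ is a field or a discrete valuation ring.
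\end{theorem}

\begin{proof}
By Serre's theorem, a) says that $\fp$ is a perfect complex. So a) implies b) and c) by Theorems \ref{t.adj} and \ref{t.rep}, and c) implies d).

Choose a map from $R_n\otimes k$ to an algebraically closed field $K$. Each of b) and d) implies that $W_n(K)$ is bounded. For d), this holds because Artin stacks take truncated values on ordinary algebras. For b), the algebra corepresenting $\Omega^\infty W_n$ is compact, since $W_n$ preserves filtered colimits. It is therefore obtained from the algebras $\LSym_{R_n}(R_n[j])$, $j\in\Z$, by finite colimits and retracts, and so its space of maps to $K$ is truncated.

As $\widetilde K$ is faithfully flat over $\cO_\fp$, Theorem \ref{t.perf} now shows that $\fp^{\otimes(n+1)}$ is bounded. We conclude by an argument of Levin and Vasconcelos \cite{lv}. Localize at $\fp$, and assume that $\fp\neq0$, since fields are regular. Let $(C_\bullet,\partial)$ be a minimal free complex representing $\fp^{\otimes n}$. Then $\fp C_\bullet$ represents $\fp^{\otimes(n+1)}$, so it is exact in large degrees $j$. The module $\partial C_{j+1}$ consists of cycles of $\fp C_\bullet$. Hence $\partial C_{j+1}\subset\fp\,\partial C_{j+1}$, and $\partial C_{j+1}=0$ by Nakayama's lemma. So for large $j$ we have $\fp C_j=H_j(\fp C_\bullet)=0$, whence $C_j=0$. Thus $\fp^{\otimes n}\otimes k$ is bounded. It is the $n$-th tensor power of $\fp\otimes k$ over $k$, so $\fp\otimes k$ is bounded, and a) follows.

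If $\cO_\fp$ is regular of dimension $d\geq1$, then $\fp$ has projective dimension $d-1$. By Proposition \ref{p.gr}, $W_i(B)$ is $i(d-1)$-truncated for ordinary $B$. Hence the non-zero group $\pi_{n(d-1)}(\fp^{\otimes n}\otimes K)$ injects into $\pi_{n(d-1)}W_n(K)$. Finally, if $\cO_\fp$ is a field or a discrete valuation ring, then $\fp$ is projective and $J^n\bA^1$ is affine by Theorem \ref{t.adj}~iii).
\end{proof}

\subsection{Comparison with the Greenberg transform}
Let $\kappa$ be a perfect field containing $k$, and let $R_*$ be the constant prolongation sequence on $R=\widetilde\kappa$. For an ordinary $R$-scheme $X$, let $\Gr_n(X)$ be the Greenberg transform of its reduction to the artinian local ring $R/\fp^{n+1}R$. It is a $\kappa$-scheme. By \cite[Corollary A.2]{lip}, as recalled in \cite[\S4]{bps}, its points in a perfect $\kappa$-algebra $B$ are
\[
\Gr_n(X)(B)=X\bigl(\mathsf W(B)\otimes_{\mathsf W(\kappa)}R/\fp^{n+1}R\bigr)=X(\widetilde B/\fp^{n+1}\widetilde B).
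\]

\begin{theorem}\label{t.green}
For every $R$-scheme $X$ and every perfect $\kappa$-algebra $B$ there are natural maps $J^nX(B)\to\Gr_n(X)(B)$, and they induce an equivalence
\[
\varprojlim J^nX(B)\simeq\varprojlim\Gr_n(X)(B).
\]
At each finite level $n$, the map is
\begin{itemize}
\item[i)] bijective on $\pi_0$ if $X$ is smooth over $R$;
\item[ii)] a bijection of sets, for all $X$, if $\cO_\fp$ is a discrete valuation ring.
\end{itemize}
\end{theorem}

\begin{proof}
The $R$-algebra structure of $W_n(B)$ is the composite $R\to\widetilde B\to W_n(B)$. By Theorem \ref{t.perf}~iii), the truncation $W_n(B)\to\pi_0W_n(B)$ gives the required map. Assertion i) is \eqref{eq.smooth}, and ii) holds because $W_n(B)$ is then discrete.

If $X$ is affine, both limits are $X(\widetilde B)$, again by Theorem \ref{t.perf}~iii). In general we compare their fibers over a point $x\in X(B)$. These are Zariski sheaves on $\Spec B$, so we may assume that $x$ factors through an affine open subscheme $U$. The fibers do not change when $X$ is replaced by $U$. For $J^n$ this is Corollary \ref{c.glue}, and for $\Gr_n$ it holds because $\widetilde B/\fp^{n+1}\widetilde B\to B$ has nilpotent kernel. We are thus reduced to the affine case.
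\end{proof}

\begin{corollary}
Let $\cO$ be any finite local ring, with maximal ideal $\fp$, and let $X$ be an $\cO$-scheme. On perfect $k$-algebras, the jet space $\varprojlim J^nX$ is represented by the Greenberg transform of $X$.
\end{corollary}

\begin{proof}
Take $\kappa=k$. Then $R=\cO$, and $\fp^{n+1}=0$ for large $n$.
\end{proof}

\end{document}
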